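\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\PR}{\mathbb P^1(\mathbb R)}
\newcommand{\dd}{\mathrm d}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\matL}{\mathrm L}
\newcommand{\matR}{\mathrm R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lk}{\mathrm{Lk}}
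\newcommand{\Hyp}{\Gamma_{\mathrm{hyp}}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title{Modular integrals and linking numbers of modular knots in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F20, 57K10}

\begin{abstract}
In every weight $2k\ge2$, we give an explicit modular integral for every rational period function on $\SL_2(\Z)$. This settles a question of Choie--Zagier, which Parson and Duke--Imamo\={g}lu--T\'oth had answered for symmetric period functions and Matsusaka in weight $2$. The homogenized cycle integrals of our modular integrals compute linking and self-linking numbers of modular links with coefficients in $\mathrm{Sym}^{2k-2}$, and a link has a rational period function exactly when it has a Seifert class with these coefficients. We also evaluate the homogenized cycle integrals in closed form, real part included, and obtain a skew-Hermitian reciprocity law.
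\end{abstract}

\maketitle

\section{Introduction}

In 1978, Knopp~\cite{Kno78} found that for odd $k$ the function $(z^2-z-1)^{-k}+(z^2+z-1)^{-k}$ obeys, in weight $2k$, the two relations familiar from period polynomials. Its poles brought real quadratic fields, and with them closed geodesics, into the theory of periods. In this paper, we use cycle integrals along these geodesics to realize all rational solutions of the two relations, in every positive even weight. We then show that the resulting functions measure how the geodesics link.

Fix an integer $k\ge1$. Put $\Gamma\coloneqq\SL_2(\Z)$, $S\coloneqq\smat{0&-1\\1&0}$, $T\coloneqq\smat{1&1\\0&1}$, $U\coloneqq TS$, and $q\coloneqq e^{2\pi iz}$. A \emph{rational period function} of weight $2k$ is a rational solution $\rho$ of
\begin{equation}\label{eq:rpf}
\rho|_{2k}(1+S)=\rho|_{2k}(1+U+U^2)=0.
\end{equation}
A \emph{modular integral} for $\rho$ is a series $F=\sum_{m\ge0}a_F(m)q^m$, convergent on the upper half-plane $\bbH$, with $F|_{2k}S-F=\rho$. It is unique up to the space $\calM_{2k}$ of modular forms; we write $\calS_{2k}$ for the cusp forms. Its existence is a theorem of Knopp~\cite{Kno74}. Having classified the solutions of~\eqref{eq:rpf}, Choie--Zagier~\cite{CZ93} raised the problem of constructing $F$ explicitly.

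Two cases of this problem have been solved. The first is that of the \emph{symmetric} period functions, which like Knopp's are combinations of $(-k)$th powers of quadratic forms. These were treated by Parson~\cite{Par93} for $k\ge2$ and by Duke--Imamo\={g}lu--T\'oth~\cite{DIT10,DIT11} for all $k$. The second is weight $2$, where Matsusaka~\cite{Mat26} recently removed the symmetry assumption. This leaves infinitely many independent period functions in each weight $2k\ge4$.

Let $\Hyp$ be the set of primitive hyperbolic elements of $\Gamma$ with positive trace. An element $h=\smat{a&b\\c&d}\in\Hyp$ has an axis $S_h$ running from its repelling fixed point $w_h^-$ to its attracting fixed point $w_h^+$, and $w_h^+$ determines $h$. The axis covers a closed geodesic $\overline S_h$ of length $\ell_h$. Put
\[
Q_h(z)\coloneqq cz^2+(d-a)z-b,\qquad v_h\coloneqq Q_h^{k-1},\qquad
\calD\coloneqq\frac1{(2k-2)!}\frac{\dd^{2k-1}}{\dd z^{2k-1}},
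\]
and, with $\Delta$ the discriminant function,
\begin{equation}\label{eq:omega}
p_h(z)\coloneqq2\calD\bigl(v_h(z)\log(z-w_h^+)\bigr),\qquad
\omega_h(z)\coloneqq p_h(z)+\frac16\calD\bigl(v_h(z)\log\Delta(z)\bigr).
\end{equation}
The function $p_h$ is a multiple of the principal part of $Q_h^{-k}$ at $w_h^+$.

By a \emph{link} we mean a finite real combination $\alpha=\sum\alpha_\gamma[\gamma]$ of conjugacy classes in $\Hyp$. Sums indexed by $[\gamma]$ run over classes, and sums indexed by $h$ run over elements. We call $\alpha$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
P_\alpha(z)\coloneqq\sum_{h:\,w_h^-w_h^+<0}\alpha_h\sgn(w_h^+)\,v_h(z)=\Psi_k(\alpha)\,(1-z^{2k-2})
\end{equation}
for some number $\Psi_k(\alpha)$. For $k=1$ both sides vanish, and we let $\Psi_1$ be the Rademacher symbol, extended linearly. Admissibility imposes at most $2\dim\calS_{2k}$ linear conditions, so it is automatic in the weights $2,4,6,8,10,14$. For admissible $\alpha$, set
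\[
\rho_\alpha(z)\coloneqq\sum_{h:\,w_h^-w_h^+<0}\alpha_h\sgn(w_h^+)\,p_h(z)+\frac{2\Psi_k(\alpha)}z.
\]
Finally, put $m_0\coloneqq\dim\calM_{2k}$. For $m\ge m_0$, let $f_m=q^{-m}+O(q^{1-m_0})$ be the Duke--Jenkins basis~\cite{DJ08} of weakly holomorphic forms of weight $2-2k$.

\begin{theorem}\label{thm:A}
For every admissible link $\alpha$, the series
\begin{equation}\label{eq:F}
F_\alpha(z)\coloneqq\frac{\Psi_k(\alpha)}6\,\calD\log\Delta(z)
-\sum_{m\ge m_0}\Biggl(\sum_{[\gamma]}\alpha_\gamma\int_{\overline S_\gamma}f_m(\tau)\omega_\gamma(\tau)\,\dd\tau\Biggr)q^m
\end{equation}
is a modular integral of weight $2k$ for $\rho_\alpha$. Every rational period function of weight $2k$ has a modular integral that is a $\CC$-linear combination of the $F_\alpha$, the constant $1$, and, if $k=1$, the Eisenstein series $E_2$.
\end{theorem}

The combination is read off from the partial fraction expansion of the period function, so this solves the problem of Choie--Zagier in all weights. For $k=1$, the function $F_{[\gamma]}$ is the modular integral $F_\gamma^{\mathrm{lk}}$ of~\cite{Mat26}, whose constant term is $\ell_\gamma$. For $k\ge2$, the constant term of $F_\alpha$ is $0$. For the symmetric link $[\gamma]+(-1)^{k-1}[\gamma^{-1}]$, all terms involving $\Delta$ cancel, and we are left with the cycle integrals of $f_mQ_\gamma^{-k}$ used in~\cite{DIT10}.

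We next describe the topology behind $F_\alpha$. A class $[\gamma]$ defines a closed orbit $C_\gamma$ of the geodesic flow on $M\coloneqq\Gamma\backslash\SL_2(\R)$, which is a trefoil complement in $S^3$. Ghys~\cite{Ghy07} named these orbits \emph{modular knots} and asked for their pairwise linking numbers. For a modular integral $F$ and $\sigma\in\Hyp$, consider the homogenized cycle integral
\[
\calH_\sigma(F)\coloneqq\lim_{N\to\infty}\int_{\sigma^Nz_0}^{\sigma^{N+1}z_0}F(z)\,Q_\sigma(z)^{k-1}\,\dd z\qquad(z_0\in\bbH).
\]
In weight $2$, after work on symmetrized knots in~\cite{DIT17,Mat24}, Matsusaka~\cite{Mat26} proved that
\begin{equation}\label{eq:Mat}
\Lk(C_\gamma,C_\sigma)=\frac1{2\pi}\Im\calH_\sigma(F_{[\gamma]})\qquad\text{if }[\gamma]\ne[\sigma],
\end{equation}
by comparison with a combinatorial formula of Simon~\cite{Sim25}. In higher weights, L\"ageler--Schwagenscheidt~\cite{LS22} evaluated $\Im\calH_\sigma$ on Parson's symmetric series in terms of intersection angles.

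To extend~\eqref{eq:Mat}, let $V$ be the space of real polynomials of degree at most $2k-2$, and let $\mathcal V$ be the associated local system on $M$. Then $C_\gamma\otimes v_\gamma$ is a cycle with coefficients in $\mathcal V$. Let $M_\alpha$ be the complement in $M$ of the knots with $\alpha_\gamma\ne0$. A \emph{Seifert class} of $\alpha$ is a class in $H^1(M_\alpha,\mathcal V)$ that takes the value $\alpha_\gamma v_\gamma$ on the meridian of each of these knots and vanishes on $\mu\otimes1$, where $\mu$ is a meridian of the trefoil; see Definition~\ref{def:Seifert}. It plays the role of intersection with a Seifert surface. For $k=1$, the only Seifert class is $\sum\alpha_\gamma\Lk(C_\gamma,\cdot)$. Write $C_\sigma^+$ for the push-off of $C_\sigma$ along its weak stable leaf. It is homotopic to $C_\sigma$ in $M_\alpha$ when $\alpha_\sigma=0$.

\begin{theorem}\label{thm:B}
A link $\alpha$ has a Seifert class if and only if it is admissible. In that case, there is a bijection $F\mapsto\xi_F$ from $F_\alpha+\calS_{2k}$ onto the set of Seifert classes of $\alpha$ such that
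\[
\xi_F(C_\sigma^+\otimes v_\sigma)=\frac1{2\pi}\Im\calH_\sigma(F)\qquad\text{for every }\sigma\in\Hyp.
\]
\end{theorem}

Thus the obstruction to having a rational period function is topological, and the cusp forms by which a modular integral may be altered account for the choice of a Seifert class. For $k=1$, we obtain~\eqref{eq:Mat} without using Simon's formula, and the case $[\gamma]=[\sigma]$ gives the self-linking number for the stable framing.

Our last theorem determines the whole complex number $\calH_\sigma(F)$, summed over an admissible link. For $m\ge0$ and real $u\ne0$, put
\[
\Lambda_m(u)\coloneqq\frac{u^m}{m!}\Bigl(\log|u|-\frac{\pi i}2\sgn u-\sum_{j=1}^m\frac1j\Bigr),\qquad\Lambda_m(0)\coloneqq0.
\]
On the real span $\mathcal R$ of the functions $(z-x)^{-a}$ with $x\in\R$ and $1\le a\le k$, define an $\R$-bilinear form by
\begin{equation}\label{eq:form}
\Bigl\{\frac1{(z-x)^a},\frac1{(z-y)^b}\Bigr\}\coloneqq\frac{(-1)^{a-1}(2k-2)!}{(a-1)!\,(b-1)!}\,\Lambda_{2k-a-b}(y-x).
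\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the invariant pairing~\eqref{eq:pairing} on $V$.

\begin{theorem}\label{thm:C}
Let $\alpha,\beta$ be admissible, and let $F$ be any modular integral for $\rho_\alpha$. Represent each class $[\sigma]$ by a matrix with positive entries, and put
\[
\mathcal L(\alpha,\beta)\coloneqq\sum_{[\sigma]}\beta_\sigma\bigl(\calH_\sigma(F)-\alpha_\sigma\ell_\sigma\langle v_\sigma,v_\sigma\rangle\bigr)-\Psi_k(\beta)\,a_F(0).
\]
Then
\begin{equation}\label{eq:Hab}
\mathcal L(\alpha,\beta)=\frac1{12}\bigl(\{\rho_\alpha|_{2k}T,\rho_\beta\}-\{\rho_\alpha,\rho_\beta|_{2k}T\}\bigr).
\end{equation}
In particular, $\mathcal L(\alpha,\beta)$ does not depend on $F$, and $\mathcal L(\beta,\alpha)=-\overline{\mathcal L(\alpha,\beta)}$.
\end{theorem}

By Theorems~\ref{thm:B} and~\ref{thm:C}, the linking number of two admissible links,
\begin{equation}\label{eq:Lk}
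\Lk_k(\alpha,\beta)\coloneqq\sum_{[\sigma]}\beta_\sigma\,\xi(C_\sigma^+\otimes v_\sigma)=\frac1{2\pi}\Im\mathcal L(\alpha,\beta),
\end{equation}
is the same for all Seifert classes $\xi$ of $\alpha$. Corollary~\ref{cor:Lk} writes it as a finite sum. The real part of~\eqref{eq:Hab} goes beyond~\eqref{eq:Mat} already for $k=1$. The formula is modeled on Haberland's formula for the Petersson product~\cite{Hab83,KZ84}. Its antisymmetry may be compared with that of the $p$-adic singular moduli of Darmon--Vonk~\cite{DV21}, proved by Sprehe~\cite{Spr26}; for related invariants in weight $2$, see~\cite{DV22,Kal25}.

Section~\ref{sec2} proves Theorem~\ref{thm:A}. The main point is that $\omega_h$ is equivariant in weight $2k$, although it singles out one endpoint of the axis. In Section~\ref{sec3}, we build Seifert classes from pieces of weak stable leaves to prove Theorem~\ref{thm:B}. We then prove Theorem~\ref{thm:C} by a residue computation on an ideal triangle.

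\section{Rational period functions and modular integrals of weight \texorpdfstring{$2k$}{2k}}\label{sec2}

Put $n\coloneqq2k-2$ and $\overline\Gamma\coloneqq\Gamma/\{\pm I\}$. We write elements of $V$ as polynomials in $X$. A slash without subscript has weight $2k$ on functions of $z$ and weight $-n$ on $V$. Thus $v_h|g=v_{g^{-1}hg}$ for $g\in\Gamma$. Let $\matL\coloneqq\smat{1&0\\1&1}$ and $\matR\coloneqq T$. Applying $S$ to the second relation in~\eqref{eq:rpf} gives
\begin{equation}\label{eq:three}
\rho=\rho|\matR+\rho|\matL.
\end{equation}
The space $V_\CC\coloneqq V\otimes\CC$ carries the symmetric $\Gamma$-invariant pairing
\begin{equation}\label{eq:pairing}
\Bigl\langle\sum a_jX^j,\sum b_jX^j\Bigr\rangle\coloneqq\sum_{j=0}^n(-1)^j\binom nj^{-1}a_jb_{n-j},
\end{equation}
which satisfies $\langle A,(X-z)^n\rangle=A(z)$.

For a $V_\CC$-valued function $G$, put $(G\|g)(z)\coloneqq G(gz)|g$. We use the same notation for differentials and cochains. To a scalar function $f$ we attach the differential
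\[
\Omega_f\coloneqq f(z)(X-z)^n\,\dd z,\qquad\text{so that}\qquad\Omega_f\|g=\Omega_{f|g}.
\]
For rational $f$ and $x\in\PR$, let $\res_xf\in V_\CC$ be the residue of $\Omega_f$ at $x$. Then $\res_{g^{-1}x}(f|g)=(\res_xf)|g$.

\subsection{The functions \texorpdfstring{$\omega_h(z)$}{omega}}

Direct differentiation gives
\begin{equation}\label{eq:Dlog}
\calD\bigl((z-x)^j\log(z-x)\bigr)=(-1)^j\binom nj^{-1}(z-x)^{j-n-1}\qquad(0\le j\le n).
\end{equation}
Multiplying by $(X-z)^n$ and taking residues, we find
\begin{equation}\label{eq:resD}
\res_x\calD\bigl(A(z)\log(z-x)\bigr)=A\qquad(A\in V).
\end{equation}

\begin{lemma}\label{lem:omega}
Let $h\in\Hyp$ and $D_h\coloneqq\tr(h)^2-4$.
\begin{enumerate}
\item We have $\omega_h|g=\omega_{g^{-1}hg}$ for all $g\in\Gamma$.
\item The function $p_h$ is the principal part at $w_h^+$ of $2(-1)^{k-1}\binom n{k-1}^{-1}D_h^{k-1/2}Q_h^{-k}$, and $\res_{w_h^+}p_h=2v_h$.
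\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega_h=\frac16\calD(v_h\log\Delta_h)$, where $\Delta_h(z)\coloneqq(z-w_h^+)^{12}\Delta(z)$. The functions $\Delta_h(gz)$ and $\Delta_{g^{-1}hg}(z)$ are proportional, so their logarithms differ by a constant. Since $\calD$ kills $V_\CC$, part (1) follows from Bol's identity $(\calD f)|_{2k}g=\calD(f|_{-n}g)$.

By~\eqref{eq:Dlog}, the function $2\calD\bigl(v_h\log\frac{z-w_h^+}{z-w_h^-}\bigr)$ is rational, its finite poles are $w_h^\pm$ and have order $k$, and its principal part at $w_h^+$ is $p_h$. It is $O(z^{-2k})$ at infinity, because the function being differentiated is there the sum of a polynomial of degree at most $n$ and a power series in $1/z$. Hence it is a multiple of $Q_h^{-k}$. The constant follows from~\eqref{eq:Dlog} with $j=k-1$ and $Q_h'(w_h^+)=\sqrt{D_h}$. The residue is given by~\eqref{eq:resD}.
\end{proof}

In particular, $f_m(\tau)\omega_\gamma(\tau)\,\dd\tau$ is $\gamma$-invariant, and its integral over $\overline S_\gamma$ depends only on $[\gamma]$.

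\subsection{Generating series of cycle integrals}

We recall some elementary facts from~\cite[Sections~2.1 and~2.3]{Mat26}. Let $B_h$ be the open half-disk under $S_h$, and let $\chi_h$ be its indicator function. Within one conjugacy class, the closures of the $B_h$ form a locally finite family in $\bbH$ and have bounded height. Put
\[
\epsilon_h\coloneqq\sgn(w_h^+-w_h^-),\qquad e_h(g)\coloneqq\tfrac12(\epsilon_h-\epsilon_{ghg^{-1}}).
\]
Then $e_h(g)=\epsilon_h$ if $g^{-1}\infty$ is a real number between the fixed points of $h$, and $e_h(g)=0$ otherwise. For fixed $g$, the first case occurs for only finitely many $h$ in each class.

Let $\lambda_h$ be the indicator function of the half-plane to the left of $S_h$. Off $S_h$, we have $\epsilon_h\chi_h=\frac12(1+\epsilon_h)-\lambda_h$. Since $\lambda_{ghg^{-1}}(gz)=\lambda_h(z)$, this gives
\begin{equation}\label{eq:wall}
\epsilon_h\chi_h(z)-\epsilon_{ghg^{-1}}\chi_{ghg^{-1}}(gz)=e_h(g)\qquad(z\notin S_h).
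\end{equation}

The next result holds for every individual class, admissible or not. Its proof combines the Cauchy kernel method of~\cite{DIT10} with the sum over half-disks of~\cite{Mat26}.

\begin{theorem}\label{thm:Phi}
For $\gamma\in\Hyp$, the series $\Phi_\gamma(z)\coloneqq-\sum_{m\ge m_0}\bigl(\int_{\overline S_\gamma}f_m\omega_\gamma\,\dd\tau\bigr)q^m$ converges on $\bbH$, and
\[
\Phi_\gamma|g-\Phi_\gamma=\sum_{h\in[\gamma]}e_h(g)\,\omega_h\qquad(g\in\Gamma).
\]
\end{theorem}

\begin{proof}
By~\cite[Theorem~2]{DJ08}, for $\tau$ in a compact set and $\Im z$ large,
\[
\sum_{m\ge m_0}f_m(\tau)q^m=K(z,\tau)\coloneqq\frac1{2\pi i}\,\frac{f_{m_0}(\tau)}{f_{m_0}(z)}\,\frac{j'(z)}{j(\tau)-j(z)}.
\]
Here $j$ is the modular invariant, and $j'/f_{m_0}$ is holomorphic on $\bbH$. The kernel $K$ has weight $2k$ in $z$ and weight $-n$ in $\tau$. For $z$ on none of the axes $S_h$ with $h\in[\gamma]$, put
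\[
H(z)\coloneqq-\int_{\overline S_\gamma}K(z,\tau)\omega_\gamma(\tau)\,\dd\tau,\qquad
\mathcal B(z)\coloneqq\sum_{h\in[\gamma]}\epsilon_h\chi_h(z)\omega_h(z).
\]
Both functions are holomorphic off these axes, and $H|g=H$. We claim that $H-\mathcal B$ extends holomorphically to $\bbH$.

Fix $z_1\in\bbH$, and choose a fundamental arc $I\subset S_\gamma$ whose endpoints are not equivalent to $z_1$. The map $g\mapsto g^{-1}\gamma g$ is a bijection from the finite set $E\coloneqq\{g\in\overline\Gamma:gz_1\in I\}$ onto $\{h\in[\gamma]:z_1\in S_h\}$. Near $\{z_1\}\times I$, consider
\[
K(z,\tau)-\frac1{2\pi i}\sum_{g\in E}\frac{g'(z)^k}{\tau-gz}.
\]
Its possible poles lie on the curves $\tau=gz$ with $g\in E$, and they cancel wherever $z$ is not an elliptic point. The remaining points are isolated, so the function is holomorphic by Hartogs' theorem. Moreover, pushing $I$ to the left shows that
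\[
\frac1{2\pi i}\int_I\frac{\omega_\gamma(\tau)}{\tau-\zeta}\,\dd\tau-\lambda_\gamma(\zeta)\omega_\gamma(\zeta)
\]
extends holomorphically in $\zeta$ across the interior of $I$. Take $\zeta=gz$ and apply Lemma~\ref{lem:omega}(1). It follows that $H+\sum\lambda_h\omega_h$, summed over the $h\in[\gamma]$ with $z_1\in S_h$, extends holomorphically near $z_1$. So does $\mathcal B+\sum\lambda_h\omega_h$, because $\epsilon_h\chi_h+\lambda_h$ is constant. This proves the claim.

By~\eqref{eq:wall} and Lemma~\ref{lem:omega}(1),
\[
(H-\mathcal B)|g-(H-\mathcal B)=\mathcal B-\mathcal B|g=\sum_{h\in[\gamma]}e_h(g)\,\omega_h.
\]
In particular, $H-\mathcal B$ is $1$-periodic, so its Fourier series converges on $\bbH$. This series is $\Phi_\gamma$, since $\mathcal B$ vanishes for large $\Im z$.
\end{proof}

\subsection{Modular integrals \texorpdfstring{$F_\alpha(z)$}{F}}

For any link $\alpha$, put $P_{\alpha,g}\coloneqq\sum_h\alpha_he_h(g)v_h\in V$. The identity $e_h(g_1g_2)=e_{g_2hg_2^{-1}}(g_1)+e_h(g_2)$ gives
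\[
P_{\alpha,g_1g_2}=P_{\alpha,g_1}|g_2+P_{\alpha,g_2},\qquad P_{\alpha,T}=0,\qquad P_{\alpha,S}=P_\alpha.
\]
Hence $P_\alpha$ satisfies~\eqref{eq:rpf} in weight $-n$. By Eichler--Shimura theory~\cite{KZ84}, the solutions in $V$ modulo $\R(1-X^n)$ form a space of dimension $2\dim\calS_{2k}$. This justifies the count of conditions following~\eqref{eq:admissible}.

\begin{proposition}\label{prop:r}
Let $\alpha$ be admissible and $\kappa\coloneqq\Psi_k(\alpha)$. For $g=\smat{a&b\\c&d}\in\Gamma$,
\[
F_\alpha|g-F_\alpha=r_g(z)\coloneqq\sum_h\alpha_he_h(g)\,p_h(z)+\frac{2\kappa\,c^{2k-1}}{cz+d}.
\]
If $c=0$, then $r_g=0$. Otherwise,
\begin{equation}\label{eq:res}
\res_{w_h^+}r_g=2\alpha_he_h(g)v_h,\qquad\res_{g^{-1}\infty}r_g=2\kappa(cX+d)^n,\qquad\res_\infty r_g=-2\kappa.
\end{equation}
\end{proposition}

\begin{proof}
We have $P_{\alpha,g}=\kappa(1-(cX+d)^n)$, since both sides are cocycles and they agree on $S$ and $T$. Theorem~\ref{thm:Phi} therefore gives
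\[
\sum_{[\gamma]}\alpha_\gamma(\Phi_\gamma|g-\Phi_\gamma)=\sum_h\alpha_he_h(g)p_h+\frac\kappa6\calD\bigl((1-(cz+d)^n)\log\Delta\bigr).
\]
On the other hand, Bol's identity and~\eqref{eq:Dlog} give
\[
(\calD\log\Delta)|g-\calD\log\Delta=\calD\bigl(((cz+d)^n-1)\log\Delta\bigr)+\frac{12\,c^{2k-1}}{cz+d}.
\]
Adding $\kappa/6$ times the second equation to the first proves the transformation law. The residues at finite points come from~\eqref{eq:resD}. Their sum is $2\kappa$, which determines the residue at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $r_S=\rho_\alpha$, the first assertion follows from Theorem~\ref{thm:Phi} and Proposition~\ref{prop:r}.

For the second, let $\rho$ be a rational period function. By the classification in~\cite{CZ93,Par93}, in the form stated in~\cite[p.~292]{CR01}, and by Lemma~\ref{lem:omega}(2),
\[
\rho=\sum_{h:\,w_h^-w_h^+<0}\alpha_h\sgn(w_h^+)\,p_h+\sum_{j=0}^{2k}b_jz^{-j}
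\]
for some $b_j\in\CC$ and some link $\alpha$ with complex coefficients. Put $u\coloneqq\res_\infty\rho$. As $\rho$ is regular at $\matL\infty=1$, relation~\eqref{eq:three} gives $u=u|T$, so $u$ is a constant polynomial. The relation $\rho|S=-\rho$ gives $\res_0\rho=-uX^n$. By the residue theorem,
\[
2P_\alpha+u(1-X^n)=0.
\]
Thus the real and imaginary parts of $\alpha$ are admissible, and $\rho_\alpha$ and $F_\alpha$ are defined by linearity. The difference $\rho-\rho_\alpha$ is a rational period function with no finite pole other than $0$. By Knopp~\cite{Kno81}, it is a combination of $z^{-2k}-1$ and, if $k=1$, of $1/z$. These have the modular integrals $1$ and $\pi iE_2/6$.
\end{proof}

\begin{example}
Let $\gamma=\matL\matR$. The forms in~\eqref{eq:admissible} are $\pm(z^2-z-1)$ and $\pm(z^2+z-1)$. Since $[\gamma]=[\gamma^{-1}]$, the symmetric construction gives zero for even $k$. In weight $4$, we have $P_{[\gamma]}=4(z^2-1)$ and $\Psi_2([\gamma])=-4$, and $F_{[\gamma]}$ is a modular integral for
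\[
\rho_{[\gamma]}(z)=-\frac{4(2z^6+z^4+z^2+2)}{z(z^4-3z^2+1)^2}.
\]
In weight $12$, we have $P_{[\gamma]}=4z^{10}+20z^8+\cdots$, so $[\gamma]$ is not admissible. Hence one cannot work with individual knots alone in all weights.
\end{example}

\section{Linking numbers with coefficients}\label{sec3}

\subsection{Vector-valued primitives}

Let $\alpha$ be admissible, let $\kappa\coloneqq\Psi_k(\alpha)$, and let $F\in F_\alpha+\calM_{2k}$. Define
\[
G(z)\coloneqq\int_i^z\Omega_F,\qquad R_g\coloneqq G\|g-G.
\]
Then $R_{g_1g_2}=R_{g_1}\|g_2+R_{g_2}$ and $\dd R_g=\Omega_{r_g}$. Thus $R_g$ extends holomorphically across every point of $\PR$ that is not a pole of $\Omega_{r_g}$. If $v\in V$ and $v|g=v$, the invariance of the pairing gives
\begin{equation}\label{eq:Rv}
\langle R_g(z),v\rangle=\int_z^{gz}F(\tau)v(\tau)\,\dd\tau.
\end{equation}
Since $e_\sigma(\sigma)=0$, the function $r_\sigma$ is regular at $w_\sigma^+$, even if $\alpha_\sigma\ne0$. Therefore $\calH_\sigma(F)$ exists for all $\sigma\in\Hyp$, is independent of $z_0$, and is given by
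\begin{equation}\label{eq:HR}
\calH_\sigma(F)=\langle R_\sigma(w_\sigma^+),v_\sigma\rangle.
\end{equation}

Orient the circle $\PR$ by increasing $t$, and put $\phi_g(t)\coloneqq\frac1{2\pi}\Im R_g(t)\in V$ away from the poles of $\Omega_{r_g}$.

\begin{lemma}\label{lem:phi}
The function $\phi_g$ extends to a right-continuous step function on $\PR$, with jump $-\frac12\res_xr_g$ at each point $x$. It satisfies $\phi_{g_1g_2}=\phi_{g_1}\|g_2+\phi_{g_2}$.
\end{lemma}

\begin{proof}
Use the local coordinate $u=z-x$, or $u=-1/z$ if $x=\infty$. As $r_g$ has real coefficients, $R_g$ is the sum of $(\res_xr_g)\log u$, a constant, and a Laurent series with real coefficients. The argument of $u$ drops from $\pi$ to $0$ as $t$ passes $x$, which gives the jump. The cocycle relation is inherited from $R_g$ outside a finite set, and holds everywhere by right-continuity.
\end{proof}

\subsection{Seifert classes}

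Identify the unit tangent bundle of $\bbH$ with $\widetilde M\coloneqq\bbH\times\PR$, where $(z,t)$ is the vector at $z=x+iy$ pointing toward $t$. The group $\overline\Gamma$ acts freely and diagonally, with quotient $M$. We orient $M$ by $\dd x\wedge\dd y\wedge\dd t$; Example~\ref{ex:Lk} shows that the resulting signs are those of~\cite{Mat26}.

The lifts of $C_\gamma$ are the curves $S_h\times\{w_h^+\}$ with $h\in[\gamma]$. The positive meridian $\mathfrak m_h$ of such a curve is a small loop along which $t$ increases through $w_h^+$ to the left of $S_h$ and decreases through $w_h^+$ to the right. The push-off $C_\sigma^+$ is the image of $S'\times\{w_\sigma^+\}$, where $S'$ is a curve at a small constant distance from $S_\sigma$. It meets no modular knot. For large $Y$, the horocyclic path $\mu\colon x\mapsto(x+iY,x)$, $0\le x\le1$, projects to a small meridian of the trefoil.

Let $\widetilde M_\alpha\subset\widetilde M$ be the preimage of $M_\alpha$. A class in $H^1(M_\alpha,\mathcal V)$ is represented by a $V$-valued singular $1$-cocycle $\xi$ on $\widetilde M_\alpha$ with $\xi\|g=\xi$ for all $g$. If $\mathfrak p$ is a path from $p$ to $gp$ and $v|g=v$, then $\mathfrak p\otimes v$ is a cycle, and we put $\xi(\mathfrak p\otimes v)\coloneqq\langle\xi(\mathfrak p),v\rangle$.

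\begin{definition}\label{def:Seifert}
A \emph{Seifert class} of a link $\alpha$ is a class $\xi\in H^1(M_\alpha,\mathcal V)$ such that $\xi(\mu\otimes1)=0$ and $\xi(\mathfrak m_h)=\alpha_hv_h$ whenever $\alpha_h\ne0$.
\end{definition}

We obtain such classes by lifting each half-disk $B_h$ to the weak stable leaf $\bbH\times\{w_h^+\}$. The union of these lifts is not $\Gamma$-invariant, and the step functions $\phi_g$ correct the defect.

\begin{proposition}\label{prop:xi}
Let $\alpha$ be admissible. Each $F\in F_\alpha+\calS_{2k}$ determines a Seifert class $\xi_F$ with $\xi_F(C_\sigma^+\otimes v_\sigma)=\frac1{2\pi}\Im\calH_\sigma(F)$ for all $\sigma\in\Hyp$.
\end{proposition}

\begin{proof}
Give the sheet $B_h\times\{w_h^+\}$ the weight $\alpha_h\epsilon_hv_h$ whenever $\alpha_h\ne0$, and give the sheet $\bbH\times\{\infty\}$ the constant polynomial $-\kappa$ as its weight. These sheets are disjoint, closed in $\widetilde M_\alpha$, and locally finite. Let $\nu(z,t)\in V$ be the weight of the sheet through $(z,t)$, or $0$ if there is none.

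On a small neighborhood of $(z_1,t_1)\in\widetilde M_\alpha$, take the function equal to $\nu(z_1,t_1)$ for $t\ge t_1$ and to $0$ for $t<t_1$, in the local order of the circle. On overlaps, these functions differ by locally constant functions. Adding their increments along a subdivided path therefore defines a $1$-cocycle $\eta$ on $\widetilde M_\alpha$. It counts weighted crossings of the sheets, and it vanishes on any path along which $t$ is constant.

Comparing~\eqref{eq:wall} with~\eqref{eq:res}, we find
\[
\nu(gz,gt)|g-\nu(z,t)=-\tfrac12\res_tr_g\qquad\text{on }\widetilde M_\alpha.
\]
By Lemma~\ref{lem:phi}, this says that $\eta\|g-\eta=\dd\phi_g$. Here $\phi_g$ is viewed as a function of $(z,t)$, and $\dd$ is the singular coboundary.

Choose one point $p$ in each $\overline\Gamma$-orbit of $\widetilde M_\alpha$, and define a $0$-cochain by $\Theta(gp)\coloneqq\phi_g(p)|g^{-1}$. The cocycle relation for $\phi_g$ gives $\Theta\|g-\Theta=\phi_g$. Hence
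\[
\xi_F\coloneqq\dd\Theta-\eta
\]
is invariant. Another choice changes $\Theta$ by an invariant cochain, so the class of $\xi_F$ is well defined. For a path $\mathfrak p$ from any point $p$ to $gp$ and for $v|g=v$, we have
\begin{equation}\label{eq:xi}
\xi_F(\mathfrak p\otimes v)=\langle\phi_g(p)-\eta(\mathfrak p),v\rangle.
\end{equation}

The function $\epsilon_h\chi_h$ is smaller by $1$ on the left of $S_h$ than on the right. Therefore $\xi_F(\mathfrak m_h)=-\eta(\mathfrak m_h)=\alpha_hv_h$. The path $\mu$ meets no sheet, so~\eqref{eq:xi} and~\eqref{eq:Rv} give $\xi_F(\mu\otimes1)=\frac1{2\pi}\Im a_F(0)$. This vanishes, because the constant term of $F_\alpha$ is real. Finally, $t=w_\sigma^+$ is constant along the lift of $C_\sigma^+$, so the last assertion follows from~\eqref{eq:xi} and~\eqref{eq:HR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\alpha$ has a Seifert class $\xi$. For $z$ off the axes with $\alpha_h\ne0$, let $Z(z)\in V$ be the value of $\xi$ on the loop $\{z\}\times\PR$. The function $Z$ is locally constant and satisfies $Z\|g=Z$. When $z$ crosses $S_h$ from right to left, the homology class of the loop changes by $\mathfrak m_h$, and so $Z$ changes by $\alpha_hv_h$; the contributions of $h$ and $h^{-1}$ add. Hence $Z+\sum_h\alpha_h\epsilon_h\chi_hv_h$ is equal to a fixed element $u\in V$. Now~\eqref{eq:wall} gives $P_{\alpha,g}=u-u|g$. Taking $g=T$ shows that $u$ is a constant polynomial, and taking $g=S$ shows that $\alpha$ is admissible.

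Conversely, let $\alpha$ be admissible. By Proposition~\ref{prop:xi}, it remains to show that $F\mapsto\xi_F$ is bijective. For $k=1$, both sets have one element, since the first homology of a link complement in $S^3$ is generated by meridians. Let $k\ge2$. The Seifert classes form an affine space over the classes that vanish on every $\mathfrak m_h$ and on $\mu\otimes1$. By the inflation--restriction sequence for $\pi_1(M_\alpha)\to\pi_1(M)$, these are the classes in $H^1(M,\mathcal V)$ that vanish on $\mu\otimes1$. The group $\pi_1(M)$ is a central extension of $\overline\Gamma$ by $\Z$, and $V^\Gamma=0$, so $H^1(M,\mathcal V)=H^1(\overline\Gamma,V)$. As $V|(T-1)$ is the orthogonal complement of $1$, the condition on $\mu\otimes1$ cuts out the parabolic cohomology $H^1_{\mathrm{par}}(\overline\Gamma,V)$.

For $f\in\calS_{2k}$, the construction shows that $\xi_{F+f}-\xi_F$ is the class of the cocycle $g\mapsto\frac1{2\pi}\Im\int_{g^{-1}i}^i\Omega_f$. By the Eichler--Shimura isomorphism~\cite[Theorem~8.4]{Shi71}, this defines an $\R$-linear bijection $\calS_{2k}\to H^1_{\mathrm{par}}(\overline\Gamma,V)$.
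\end{proof}

\subsection{A formula of Haberland type}

We first express the form~\eqref{eq:form} through primitives. For $m\ge0$, extend $\Lambda_m$ to $\bbH$ by writing $\log(u/i)$ in place of $\log|u|-\frac{\pi i}2\sgn u$. Then $\Lambda_m'=\Lambda_{m-1}$ for $m\ge1$, and we use this relation to define $\Lambda_m$ for $m<0$. We keep the convention $\Lambda_m(0)=0$ for all $m$. For $f=(z-x)^{-a}\in\mathcal R$ and $z\in\bbH\cup\R$, put
\[
J_f(z)\coloneqq\frac{(-1)^{a-1}n!}{(a-1)!}\sum_{j=0}^n\Lambda_{n+1-a-j}(z-x)\frac{(X-z)^j}{j!},\qquad J_f(\infty)\coloneqq0,
\]
and extend linearly to all $f\in\mathcal R$.

\begin{lemma}\label{lem:J}
Let $f,\tilde f\in\mathcal R$.
\begin{enumerate}
\item We have $\dd J_f=\Omega_f$ on $\bbH$, and $J_f$ is continuous at each real point where $f$ is regular. If $\Omega_f$ is regular at $\infty$, then $\langle J_f(z),1\rangle\to0$ as $z\to\infty$.
\item We have $\{f,\tilde f\}=\sum_{y\in\PR}\langle J_f(y),\res_y\tilde f\rangle=\overline{\{\tilde f,f\}}$.
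\item We have $\Im\{f,\tilde f\}=-\frac\pi2\sum_{x,y\in\R}\sgn(y-x)\langle\res_xf,\res_y\tilde f\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of the sum defining $J_f$ telescopes, and $\Lambda_{-a}(u)=(-1)^{a-1}(a-1)!\,u^{-a}$. This gives $\dd J_f=\Omega_f$, and the continuity is clear. Next, $\langle J_f(z),1\rangle$ is the coefficient of $X^n$ in $J_f(z)$. A term $(z-x)^{-1}$ of $f$ contributes $\log((z-x)/i)$ to it, and the other terms contribute $O(1/z)$. If $\Omega_f$ is regular at $\infty$, then $f=O(z^{-2})$, so the coefficients of the logarithms add up to zero. This proves (1).

For $A\in V_\CC$, we have $\langle A,\res_y(z-y)^{-b}\rangle=A^{(b-1)}(y)/(b-1)!$. Taking $A=J_f(y)$ gives the first equality in (2). The second follows from $\overline{\Lambda_m(-u)}=(-1)^m\Lambda_m(u)$ for real $u$.

For $f=(z-x)^{-a}$ and real $y$, the binomial theorem gives
\[
\Im J_f(y)=-\frac\pi2\sgn(y-x)\,(-1)^{a-1}\binom n{a-1}(X-x)^{n+1-a}=-\frac\pi2\sgn(y-x)\res_xf.
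\]
Together with (2), this proves (3).
\end{proof}

We also need the coding of classes by words, recalled in~\cite[Section~3.2]{Mat26}. An element $\sigma\in\Hyp$ with positive entries is a word in $\matL$ and $\matR$. Its cyclic shifts are distinct, and they are exactly its conjugates $h$ with $w_h^-<0<w_h^+$. If such an $h$ ends in the letter $t$, then $tht^{-1}$ is another cyclic shift, so $tw_h^-<0$. Thus
\begin{equation}\label{eq:last}
w_h^-<-1\ \text{ if $h$ ends in $\matR$},\qquad -1<w_h^-<0\ \text{ if $h$ ends in $\matL$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The element $W\coloneqq ST$ rotates the ideal triangle with vertices $\infty,0,-1$, and $\matL=SW^{-1}$. For $j\in\Z/3\Z$, let side $j$ be the image of the imaginary axis under $W^{-j}$. The sides $0,1,2$ have endpoints $\{0,\infty\}$, $\{\infty,-1\}$, $\{-1,0\}$, respectively. Put
\[
\rho_j\coloneqq\rho_\alpha|W^j,\qquad\tilde\rho_j\coloneqq\rho_\beta|W^j,\qquad u_j(y)\coloneqq\res_y\tilde\rho_j.
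\]
By~\eqref{eq:rpf} and~\eqref{eq:three}, we have $\rho_1=-\rho_\alpha|T$ and $\rho_2=\rho_\alpha|T-\rho_\alpha$. Hence the $\rho_j$ lie in $\mathcal R$ and have sum zero, and likewise for the $\tilde\rho_j$.

Say that $y\in\PR$ \emph{avoids} side $j$ if it is neither an endpoint of that side nor the attracting endpoint of an axis crossing it. In this case, $\Omega_{\rho_j}$ and $\Omega_{\tilde\rho_j}$ are regular at $y$. Every $y$ avoids some side, because no axis crosses all three sides and no vertex lies on all three.

\smallskip
\emph{Step 1: local terms.}
The function $F^*\coloneqq F+\frac12\rho_\alpha$ is invariant under $S$, and so is $G^*(z)\coloneqq\int_i^z\Omega_{F^*}$. Put $I_j\coloneqq2(G^*\|W^{j-1}-G^*\|W^{j-2})$. Then $I_j\|W=I_{j+1}$, $\sum_jI_j=0$, and
\begin{equation}\label{eq:I}
G^*\|\matR-G^*=\tfrac12I_2,\qquad G^*\|\matL-G^*=-\tfrac12I_1.
\end{equation}
Since $F^*|T-F^*=\frac12\rho_2$, we have $\dd I_j=\Omega_{\rho_j}$. Thus $I_j=J_{\rho_j}+c_j$, with constants $c_j\in V_\CC$ of sum zero. We use this equation to define $I_j(y)$ for all $y\in\PR$. As $\sum_jI_j(y)=\sum_ju_j(y)=0$, the quantity
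\[
\delta(y)\coloneqq\langle I_j(y),u_{j+1}(y)\rangle-\langle I_{j+1}(y),u_j(y)\rangle
\]
does not depend on $j$. Take $j=0$ and sum over $y$. The constants $c_j$ drop out by the residue theorem, and Lemma~\ref{lem:J}(2) gives
\begin{equation}\label{eq:total}
\sum_{y\in\PR}\delta(y)=\{\rho_0,\tilde\rho_1\}-\{\rho_1,\tilde\rho_0\}=\{\rho_\alpha|T,\rho_\beta\}-\{\rho_\alpha,\rho_\beta|T\}.
\end{equation}
If instead we take a side $j$ that $y$ avoids, then $u_j(y)=0$, and Lemma~\ref{lem:J}(1) gives
\begin{equation}\label{eq:local}
\delta(y)=\lim_{z\to y}\langle I_j(z),u_{j+1}(y)\rangle.
\end{equation}
For $y=\infty$, we have used that $j=2$ and that $u_0(\infty)=-2\Psi_k(\beta)$ is a constant polynomial. Since $W^{-1}y$ avoids side $j+1$, formula~\eqref{eq:local} shows that $\delta$ is $W$-invariant. The interval $(0,\infty]$ is a fundamental domain for $W$ on $\PR$, so it contributes one third of~\eqref{eq:total}.

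\smallskip
\emph{Step 2: the sum over $(0,\infty]$.}
By~\eqref{eq:I} and~\eqref{eq:local},
\[
\delta(\infty)=-4\Psi_k(\beta)\lim_{z\to i\infty}\int_z^{z+1}F^*(\tau)\,\dd\tau=-4\Psi_k(\beta)\,a_F(0).
\]
An axis that meets the triangle and ends at a positive real number crosses side $0$. So for $0<y<\infty$, we have $\delta(y)=0$ unless $y=w_h^+$ for a word $h$ in $\matL$ and $\matR$. In that case $u_0(y)=2\beta_hv_h$. By~\eqref{eq:last}, the point $y$ avoids side $2$ if $h$ ends in $\matR$. If $h$ ends in $\matL$, it avoids side $1$, and then $u_2(y)=-u_0(y)$. In both cases, \eqref{eq:I} and~\eqref{eq:local} give
\[
\delta(w_h^+)=4\beta_h\lim_{z\to w_h^+}\bigl\langle(G^*\|t-G^*)(z),v_h\bigr\rangle,
\]
where $t$ is the last letter of $h$. Now write $\sigma=t_1\cdots t_l$ and $s_i\coloneqq t_{i+1}\cdots t_l$. Then
\[
G^*\|\sigma-G^*=\sum_{i=1}^l(G^*\|t_i-G^*)\|s_i,
\]
and $s_i\sigma s_i^{-1}$ is the cyclic shift ending in $t_i$. Pairing with $v_\sigma$ and letting $z\to w_\sigma^+$, we obtain
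\[
\sum_{0<y\le\infty}\delta(y)=4\sum_{[\sigma]}\beta_\sigma\lim_{z\to w_\sigma^+}\int_z^{\sigma z}F^*(\tau)v_\sigma(\tau)\,\dd\tau-4\Psi_k(\beta)\,a_F(0).
\]

\smallskip
\emph{Step 3: from $F^*$ to $F$.}
At $w_\sigma^+$, the function $\frac12\rho_\alpha v_\sigma$ has at most a simple pole, with residue $\alpha_\sigma\langle v_\sigma,v_\sigma\rangle$. Since $(\sigma z-w_\sigma^+)/(z-w_\sigma^+)\to e^{-\ell_\sigma}$, the last limit equals $\calH_\sigma(F)-\alpha_\sigma\ell_\sigma\langle v_\sigma,v_\sigma\rangle$. Hence the sum over $(0,\infty]$ is $4\mathcal L(\alpha,\beta)$, and~\eqref{eq:total} proves~\eqref{eq:Hab}. The reciprocity law follows from Lemma~\ref{lem:J}(2).
\end{proof}

\begin{remark}
For $k\ge2$, take $\alpha=0$ and let $F$ be the Eisenstein series $E_{2k}=1+O(q)$. Theorem~\ref{thm:C} then gives $\Psi_k(\beta)=\sum_{[\sigma]}\beta_\sigma\int_{\overline S_\sigma}E_{2k}\,Q_\sigma^{k-1}\,\dd z$ for admissible $\beta$. This explains the notation $\Psi_k$; compare the higher Rademacher symbols of Duke~\cite{Duk}.
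\end{remark}

\begin{corollary}\label{cor:Lk}
For admissible $\alpha,\beta$, put $A_x\coloneqq\frac12\res_x\rho_\alpha$ and $\tilde A_y\coloneqq\frac12\res_y\rho_\beta$. Then
\[
\Lk_k(\alpha,\beta)=-\frac1{12}\sum_{x,y\in\R}\Bigl(\sgn(y-x+1)\langle A_x|T,\tilde A_y\rangle+\sgn(x-y+1)\langle A_x,\tilde A_y|T\rangle\Bigr).
\]
In particular, $\Lk_k$ is symmetric, and it takes rational values on links with rational coefficients.
\end{corollary}

\begin{proof}
Combine~\eqref{eq:Hab}, \eqref{eq:Lk}, and Lemma~\ref{lem:J}(3). The only nonzero $A_x$ are among $A_0=\Psi_k(\alpha)X^n$ and $A_{w_h^+}=\alpha_h\sgn(w_h^+)v_h$ with $w_h^-w_h^+<0$. These have rational coefficients when $\alpha$ does.
\end{proof}

\begin{example}\label{ex:Lk}
Let $\alpha=[\matL^2\matR]$ and $\beta=[\matL^3\matR]$, and write $[a,b,c]$ for $aX^2+bX+c$. The table lists the poles $x$ of $\rho_\alpha$, the polynomials $A_x$, and the inner sums over $y$ in Corollary~\ref{cor:Lk}.
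\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||cc||cc}
x&A_x\ (k=1)&\text{sum}&A_x\ (k=2)&\text{sum}\\\hline
-1-\sqrt3&-1&4&[1,2,-2]&-28\\
-\sqrt3&-1&4&[1,0,-3]&-16\\
1-\sqrt3&-1&4&[1,-2,-2]&-4\\
0&-1&0&[-10,0,0]&120\\
(\sqrt3-1)/2&1&4&[2,2,-1]&-40\\
1/\sqrt3&1&4&[3,0,-1]&-40\\
(\sqrt3+1)/2&1&4&[2,-2,-1]&-16
\end{array}
\]
Thus $\Lk_1(\alpha,\beta)=-2$, which is the value found in~\cite{Mat26}, and $\Lk_2(\alpha,\beta)=2$. In the same way, the shortest modular knot has the self-linking numbers $\Lk_1([\matL\matR],[\matL\matR])=-1$ and $\Lk_2([\matL\matR],[\matL\matR])=1/2$.
\end{example}

\end{document}
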